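\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\GG}{\mathbb G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\bd}{\partial\Omega}
\newcommand{\cl}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Remark}{\medskip\noindent\textit{Remark.} }

\begin{document}

\begin{center}
{\bf\Large DETERMINATION OF A SEMILINEAR ELLIPTIC\\[2mm]
EQUATION FROM THE MULTIPLES OF\\[2mm]
ONE BOUNDARY FUNCTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
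\end{center}

\begin{abstract}
We consider the equation $-\Delta u+F(x,u)=0$, where $F$ is a polynomial in $u$ of odd degree $p\ge3$ with Lipschitz coefficients and positive leading coefficient $a(x)$. We construct a boundary function $g$, independent of $F$ and smooth except at one point, such that one Neumann trace for each Dirichlet datum $\tau g$, $0<\tau<1$, determines $a$, and determines $F$ up to a shift of the unknown. The traces may come from arbitrary, unidentified solution branches. This holds in all smooth bounded plane domains and convex domains, and wherever uniqueness holds for the linear Calder\'on problem with localized inputs. It gives a positive answer to a question of K.~Ren, if the profile is allowed one singular point. For $\Delta u=a(x)u^p$ in any smooth bounded domain, it suffices to know the flux at one boundary point for $\tau$ in an arbitrary interval.
\end{abstract}

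\tableofcontents

\section{Introduction}

Consider a bounded domain $\Omega\subset\R^N$, $N\ge2$, with $C^\infty$ boundary and outward normal $\nu$, and the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{rl}
-\Delta u+F(x,u)=0&\text{in }\Omega,\\
u=h&\text{on }\bd .
\end{array}\right.
\end{equation}
We fix an odd integer $p\ge3$ and denote by $\cP$ the class of nonlinearities
\begin{equation}\label{F}
F(x,t)=a(x)t^p+\sum_{j=0}^{p-1}c_j(x)t^j
\end{equation}
whose coefficients are real Lipschitz functions on $\cl$, with $a>0$ on $\cl$. The inverse problem is to recover $F$ from Neumann traces $\partial_\nu u$. The main examples are $F=a(x)t^p$ and the Allen--Cahn equation
\begin{equation}\label{AC}
-\Delta u+a(x)(u^3-u)=0 .
\end{equation}
For \eqref{AC} the Dirichlet problem may have several solutions. An experiment then returns the trace of one of them without telling which, and one speaks of \emph{hidden-branch data}.

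Isakov and Sylvester \cite{IS} and Isakov and Nachman \cite{IN} recovered semilinear terms from the whole Dirichlet-to-Neumann map. The method of higher order linearization \cite{FO,LLLS} later allowed inputs and measurements to be confined to small open sets \cite{KU,LLLS2}. For pure powers, Salo and Tzou \cite{ST} reduced the measurement to the flux at one point. Johansson, Nurminen and Salo \cite{JNS} determined a general nonlinearity near a given solution, up to a gauge, from the nearby Cauchy data. All these results use an infinite-dimensional family of inputs $h$. Finitely many inputs are known to suffice under a priori restrictions on the unknown, see \cite{AS} for the linear case, and single random measurements are studied in \cite{Ran}. One input, however, never distinguishes all coefficients; see the last remark of this paper.

Ren \cite[Section 3.1.3]{Ren} showed that hidden-branch data for \eqref{AC} on an open set of inputs determine $a$, provided the solutions form finitely many nondegenerate branches. Problem O2 of the same survey asks for much more: \emph{is there a profile $g$ such that hidden-branch data for the inputs $\tau g$, with $\tau$ in a bounded open interval, determine every positive $a\in C^{2,\alpha}(\cl)$?} For a linear homogeneous equation these inputs amount to a single one, so any positive answer must use the nonlinearity.

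Our profiles belong to $C^\infty(\bd\setminus\{x_0\})$ for some $x_0\in\bd$. Solutions are then classical on $\cl\setminus\{x_0\}$, and we show in Section 2 that they exist and that no condition has to be added at $x_0$. Given $g$, we say that $F_1$ and $F_2$ \emph{match on $\Sigma\subset\bd$ at amplitude $\tau$} if the two equations have solutions $u_1$, $u_2$ with boundary value $\tau g$ such that
$$\partial_\nu u_1=\partial_\nu u_2\quad\text{on }\Sigma\setminus\{x_0\}.$$
These solutions need not be small, stable or isolated, and they may depend on $\tau$ in any way. We call $F_1$ and $F_2$ \emph{equivalent} if there is $\varphi\in C(\cl)$ such that
\begin{equation}\label{gauge}
F_1(x,t)=F_2(x,t-\varphi(x))+\Delta\varphi\quad\text{in }\mathcal D'(\Omega),\ \text{for all }t\in\R .
\end{equation}
Equivalent nonlinearities have the same leading coefficient. If their coefficients $c_{p-1}$ also agree, then $\varphi=0$ and $F_1=F_2$. Our results are the following.

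\medskip
\noindent{\it 1- Assume that $N=2$ or that $\Omega$ is convex. There is a profile $g$, smooth except at one point, such that any $F_1,F_2\in\cP$ which match on $\bd$ at all small amplitudes $\tau>0$ are equivalent. In particular, hidden-branch data for $\tau g$, $0<\tau<1$, determine $a$ in \eqref{AC}.}

\smallskip
\noindent{\it 2- In any $\Omega$, given a priori bounds on the coefficients and $\eps>0$, one profile $g\in C^\infty(\bd)$ and finitely many amplitudes determine $a$ up to an error $\eps$, again from hidden-branch data.}

\smallskip
\noindent{\it 3- In any $\Omega$, given $x_1\in\bd$, there is a profile $g$, smooth except at one point, such that for $\Delta u=a(x)u^p$ the scalar function $\tau\mapsto\partial_\nu u_{\tau g}(x_1)$, restricted to any open interval, determines $a$.}

\medskip
The first statement answers Ren's question with the interval $(0,1)$. Its scope is limited in two ways: the profile is not required to be bounded near $x_0$, and the interval must contain arbitrarily small positive amplitudes. We do not know whether exact uniqueness holds for some $g\in C^{2,\alpha}(\bd)$, or for hidden-branch data on an interval away from $0$. The assumption on $\Omega$ serves only to quote a published theorem on the linear Calder\'on problem with partial data, and Theorem \ref{main} applies whenever such a theorem is available.

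The proof rests on the fact that absorption destroys most of a very concentrated boundary datum. This is the phenomenon behind removable boundary singularities \cite{GV}, reduced measures \cite{BP} and reduced limits \cite{MP}. When the height of a narrow bump increases, its effect at a distance stops growing and becomes that of a small point mass; we say that the bump is \emph{saturated}. In Section 3 we show that a layer of saturated bumps of both signs acts as the boundary datum
\begin{equation}\label{kappa}
\kappa_F\Phi,\qquad\text{where }\kappa_F=a^{-1/(p-1)},
\end{equation}
for any prescribed continuous function $\Phi$. This is a homogenization statement in the spirit of \cite{CM}. In Section 4 we superpose layers which saturate at very different amplitudes, so that changing $\tau$ changes the shape of the effective input. The idea of packing many inputs into one source by separating their sizes was used for the wave equation by Helin, Lassas and Oksanen \cite{HLO}, with a different mechanism. The uniqueness theorems are proved in Section 5.

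\section{The direct problem}

We write $\delta(x)=\operatorname{dist}(x,\bd)$, and $B_r(x)$ for open balls of $\R^N$. The Poisson kernel $K$ of $\Omega$ satisfies
\begin{equation}\label{K}
C^{-1}\delta(x)|x-y|^{-N}\le K(x,y)\le C\delta(x)|x-y|^{-N}.
\end{equation}
The Poisson and Green operators of $-\Delta$ are denoted by $\KK$ and $\GG$. The latter is compact from $L^s(\Omega)$ to $C^1(\cl)$ when $s>N$. The function $\zeta=\GG[1]$ is comparable to $\delta$.

Let $\cP_M$ be the set of $F\in\cP$ with $a\ge1/M$ and with all coefficients bounded by $M$ in $C^{0,1}(\cl)$. It is a compact metric space for the uniform convergence of the coefficients, and $\cP=\bigcup_M\cP_M$. There is $T=T(M)$ such that
\begin{equation}\label{sign}
F(x,t)\operatorname{sign}t\ge \frac{|t|^p}{2M}\qquad\text{for }|t|\ge T,\ F\in\cP_M .
\end{equation}

For $h\in C(\bd)$, let $\cS(F,h)$ be the set of solutions of \eqref{P} in $C^2(\Omega)\cap C(\cl)$. Equivalently, $u\in C(\cl)$ and
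\begin{equation}\label{int}
u+\GG[F(\cdot,u)]=\KK[h].
\end{equation}
By \eqref{sign} and the maximum principle, $|u|\le\max\{T,\|h\|_\infty\}$. This constant is a supersolution and its opposite is a subsolution, so $\cS(F,h)$ is not empty.

We shall use the Keller--Osserman estimate \cite{Ke,Os}: if $z\ge0$ is continuous and $\Delta z\ge cz^p$ in $\mathcal D'(B_r(x))$ with $c>0$, then
\begin{equation}\label{KO}
z(x)\le C(N,p,c)\,r^{-2/(p-1)} .
\end{equation}
It also holds if $z$ is defined only on $\cl\cap B_r(x)$ and vanishes on $\bd\cap B_r(x)$, because the extension of $z$ by zero satisfies the same inequality.

\begin{lemma}\label{comp}
Let $F_n\to F$ in $\cP_M$ and let $u_n\in C^2(\Omega)$ satisfy $-\Delta u_n+F_n(x,u_n)=0$.

\noindent(i) Let $\Theta\subset\bd$ be open, possibly empty. Assume that near each compact subset of $\Theta$ the $u_n$, for large $n$, are continuous up to the boundary, with boundary values bounded in $C^3$. Then a subsequence converges in $C^1_{loc}(\Omega\cup\Theta)$ to a solution $u\in C^2(\Omega)$ of $-\Delta u+F(x,u)=0$.

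\noindent(ii) Assume in addition that $u_n\in\cS(F_n,h_n)$, where the $h_n$ are uniformly bounded and converge a.e.\ to $h\in C(\bd)$. Then $u\in\cS(F,h)$, and $u_n-\KK[h_n]\to u-\KK[h]$ in $C^1(\cl)$ along the subsequence.
\end{lemma}

\begin{proof}
If $T'\ge T$, Kato's inequality and \eqref{sign} show that $z=(|u_n|-T')_+$ satisfies $\Delta z\ge z^p/(2M)$. Taking $T'$ larger than the local bound on the boundary values, we see from \eqref{KO} that $(u_n)$ is locally bounded in $\Omega\cup\Theta$. Then (i) follows from the $W^{2,s}$ and Schauder estimates. In case (ii) the $u_n$ are uniformly bounded. Hence $F_n(\cdot,u_n)\to F(\cdot,u)$ in $L^s(\Omega)$ for all finite $s$, and we pass to the limit in \eqref{int}.
\end{proof}

The next lemma is the removability theorem of Gmira and V\'eron \cite{GV}, which applies because $p\ge3\ge\frac{N+1}{N-1}$. We include the short proof in the form that we need.

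\begin{lemma}\label{rem}
Let $y\in\bd$ and let $z\in C(\cl\setminus\{y\})$ be nonnegative, vanish on $\bd\setminus\{y\}$ and satisfy $\Delta z\ge cz^p$ in $\mathcal D'(\Omega)$ with $c>0$. Then $z=0$.
\end{lemma}

\begin{proof}
Let $\eta_r(x)=\eta(|x-y|/r)$, where $\eta$ is smooth and nondecreasing, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Put $A_r=\Omega\cap\{r<|x-y|<2r\}$. For $\eps>0$ the function $(z-\eps)_+$ satisfies the same inequality as $z$ and vanishes near $\bd\setminus\{y\}$. Testing it with $\zeta\eta_r$ and letting $\eps\to0$ gives
$$c\int_\Omega z^p\zeta\eta_r\,dx\le\int_\Omega z\,\Delta(\zeta\eta_r)\,dx\le\frac Cr\int_{A_r}z\,dx .$$
By \eqref{KO} the right side is at most $Cr^{N-1-2/(p-1)}$, which stays bounded as $r\to0$. Thus $z^p\delta\in L^1(\Omega)$. Since $\int_{A_r}\delta^{-1/(p-1)}dx\le Cr^{N-1/(p-1)}$, H\"older's inequality gives
$$\frac1r\int_{A_r}z\,dx\le Cr^{((N-1)p-N-1)/p}\Big(\int_{A_r}z^p\delta\,dx\Big)^{1/p}\longrightarrow0 .$$
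Hence $z=0$.
\end{proof}

\begin{definition}
Let $x_0\in\bd$ and $g\in C^\infty(\bd\setminus\{x_0\})$. A solution with boundary value $g$ is a function $u\in C^2(\Omega)\cap C(\cl\setminus\{x_0\})$ which satisfies $-\Delta u+F(x,u)=0$ in $\Omega$ and $u=g$ on $\bd\setminus\{x_0\}$.
\end{definition}

By Schauder theory such a solution belongs to $C^2(\cl\setminus\{x_0\})$.

\begin{proposition}\label{direct}
Let $F\in\cP$ and $g\in C^\infty(\bd\setminus\{x_0\})$.

\noindent(i) There exists a solution with boundary value $g$.

\noindent(ii) The difference of two such solutions is bounded. It is zero if $F=a(x)t^p$.

\noindent(iii) If $g$ extends continuously to $x_0$, every such solution belongs to $\cS(F,g)$.
\end{proposition}

\begin{proof}
For (i), cut off $g$ in $B_{1/n}(x_0)$ and apply Lemma \ref{comp}(i) with $\Theta=\bd\setminus\{x_0\}$.

For (ii), note that $F(x,t)-F(x,s)\ge c(t-s)^p-C$ for $t>s$, with $C=0$ for a pure power. So Lemma \ref{rem} applies to $(|u-v|-C')_+$ for a suitable $C'$, and $C'=0$ is allowed for a pure power.

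For (iii), Lemma \ref{rem} applied to $(|u|-T')_+$ shows that $u$ is bounded. Then $u+\GG[F(\cdot,u)]$ is a bounded harmonic function with boundary value $g$ off $x_0$, so it equals $\KK[g]$.
\end{proof}

\section{Saturated boundary data}

\subsection{A single bump}

For $h\in C(\bd)$, $h\ge0$, we denote by $W[h]$ the solution of $-\Delta w+w^p=0$ with boundary value $h$. It is nonnegative and nondecreasing in $h$.

\begin{lemma}\label{bump}
For each $\theta\in(0,1]$ there is $C_\theta=C(\theta,\Omega,p)$ with the following property. Given $y\in\bd$ and $\eps>0$, there exist $q\in(0,\eps)$ and a nonnegative $\chi\in C^\infty(\bd)$, supported in the ball $B$ of center $y$ and radius $\theta q^{1/(N-1)}$, such that for all $A\ge1$
\begin{align}
W[A\chi]&\le C_\theta\, q\,K(\cdot,y)&&\text{in }\Omega\setminus B,\label{b1}\\
\big|W[A\chi]-qK(\cdot,y)\big|&\le\eps q&&\text{in }\{x\in\Omega:\delta(x)\ge\eps\}.\label{b2}
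\end{align}
\end{lemma}

\begin{proof}
We write $K$ for $K(\cdot,y)$ and fix a point $o\in\Omega$. For small $\rho>0$ choose $\chi_\rho\in C^\infty(\bd)$ supported in $B_\rho(y)$, with $0\le\chi_\rho\le1$ and $\chi_\rho=1$ on $\bd\cap B_{\rho/2}(y)$. By Lemma \ref{comp}(i), $W[A\chi_\rho]$ increases as $A\to\infty$ to a positive solution $w_\rho$, which vanishes on $\bd\setminus\overline{B_\rho(y)}$. By Lemmas \ref{comp}(i) and \ref{rem},
\begin{equation}\label{w0}
w_\rho\to0\quad\text{in }C^1_{loc}(\cl\setminus\{y\})\quad\text{as }\rho\to0 .
\end{equation}
Put
$$q=q(\rho)=\frac{w_\rho(o)}{K(o)},\qquad m(s)=\sup_{\Omega\cap\partial B_s(y)}\frac{w_\rho}K\quad(s>\rho).$$
Since $w_\rho$ is subharmonic, $w_\rho\le m(s)K$ in $\Omega\setminus B_s(y)$. In particular $m$ is nonincreasing.

\smallskip
\emph{Step 1: a Harnack inequality.} The function $w_\rho$ solves $-\Delta w+Vw=0$ with $V=w_\rho^{p-1}$, and \eqref{KO} gives $V\le C|x-y|^{-2}$ for $|x-y|\ge2\rho$. By Ancona's boundary Harnack principle (\cite{An}; see Lemma A.2 of his appendix to \cite{VY}), positive solutions of such an equation which vanish on a boundary portion are comparable near a smaller portion, after normalization, with scale invariant constants. In $\Omega\cap\{s/2<|x-y|<4s\}$, $s\ge4\rho$, we have $V\le Cs^{-2}$. So Hopf's lemma and the gradient estimate provide local solutions comparable to $\delta$. Together with the interior Harnack inequality and \eqref{K}, this gives $s_0$ and $C$, depending only on $\Omega$ and $p$, such that
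\begin{equation}\label{H}
\sup\frac{w_\rho}K\le C\inf\frac{w_\rho}K\quad\text{over }\Omega\cap\{s\le|x-y|\le2s\},\qquad 4\rho\le s\le s_0 .
\end{equation}
In particular $m(s)\le Cm(2s)$ in this range.

\smallskip
\emph{Step 2: the scale at which $w_\rho$ is of order one.} Fix $\lambda\ge4$ and let $x_\rho=y-\lambda\rho\,\nu(y)$. By \eqref{K}, $\KK[\chi_\rho](x_\rho)\ge c(\lambda)>0$ for small $\rho$. For every $A$,
$$w_\rho\ge W[A\chi_\rho]\ge A\,\KK[\chi_\rho]-A^p\zeta .$$
Hence $w_\rho(x_\rho)\to\infty$, and therefore $m(\lambda\rho)/(\lambda\rho)^{N-1}\to\infty$ as $\rho\to0$. On the other hand $m(s)\to0$ for each fixed $s$, by \eqref{w0}.

Let $r=r(\rho)$ be the smallest number of the form $2^k\rho$, $k\ge2$, such that $m(r)\le r^{N-1}$. The two limits above show that $r$ exists for small $\rho$, that $r\to0$ and that $r/\rho\to\infty$. By minimality $m(r/2)>(r/2)^{N-1}$, so \eqref{H} gives
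\begin{equation}\label{mr}
cr^{N-1}\le m(r)\le r^{N-1}.
\end{equation}

\smallskip
\emph{Step 3: comparison of $q$ and $m(r)$.} Clearly $q\le m(r)$. In $\Omega\setminus B_r(y)$ we have $w_\rho\le r^{N-1}K\le C$, so $(-\Delta+\gamma)w_\rho\ge0$ there, for a constant $\gamma=\gamma(\Omega,p)>0$. The Poisson kernel $K_\gamma$ of $-\Delta+\gamma$ satisfies $0<K_\gamma\le K$, and $K_\gamma(o,\cdot)$ is bounded away from $0$ on $\bd$. By \eqref{H} and the maximum principle, $w_\rho\ge C^{-1}m(r)K_\gamma(\cdot,y)$ in $\Omega\setminus B_r(y)$. Evaluating at $o$, we obtain
\begin{equation}\label{qm}
c\,m(r)\le q\le m(r).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By \eqref{mr} and \eqref{qm}, $\ell=q^{1/(N-1)}$ is comparable to $r$. Thus $q\to0$, and $\theta\ell\ge4\rho$ for small $\rho$. Applying \eqref{H} a number of times which depends only on $\theta$, $\Omega$ and $p$, we get $m(\theta\ell)\le C_\theta q$. This is \eqref{b1} for $w_\rho$, hence for every $W[A\chi_\rho]$.

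The functions $v_\rho=w_\rho/q$ satisfy $0\le v_\rho\le CK$ outside $B_r(y)$, and $\Delta v_\rho=w_\rho^{p-1}v_\rho\to0$ locally uniformly in $\Omega$. Any limit of $v_\rho$ is a nonnegative harmonic function dominated by $CK$, hence a multiple of $K$. Its value at $o$ is $K(o)$. So $v_\rho\to K$ locally uniformly in $\Omega$.

Fix $\rho$ so small that $q<\eps$, that the above estimates hold, and that $|v_\rho-K|\le\eps/2$ on $\{\delta\ge\eps\}$. Then choose $A_0$ such that $w_\rho-W[A_0\chi_\rho]\le\eps q/2$ on this set. By monotonicity in $A$, the function $\chi=A_0\chi_\rho$ has the required properties.
\end{proof}

\subsection{Layers of bumps}

In the next statement the functions $\psi_n$ do not depend on $F$, and the limit does not depend on the amplitudes $t_n$.

\begin{theorem}\label{layer}
Let $\Phi\in C(\bd)$. There is a sequence $\psi_n\in C^\infty(\bd)$, with supports in $\{\Phi\ne0\}$, which has the following property. Suppose that, as $n\to\infty$ along some infinite set of integers,
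$$F_n\to F\ \text{in }\cP_M,\qquad h_n\to h\ \text{in }C(\bd),\qquad t_n\ge1,$$
and that $u_n\in\cS(F_n,h_n+t_n\psi_n)$ converges to $u$ locally uniformly in $\Omega$. Then
$$u\in\cS(F,h+\kappa_F\Phi).$$
\end{theorem}

\begin{proof}
\emph{Step 1: construction of $\psi_n$.} Choose $L\ge1$ such that $\int_{\bd\cap B_R(y)}|\Phi|\,dS\le LR^{N-1}$ for all $y\in\bd$ and $R>0$. Put $\theta=L^{-1/(N-1)}$ and fix $n$.

If $\Phi(y)\ne0$, Lemma \ref{bump} provides couples $(q,\chi)$, with $q$ arbitrarily small, which satisfy \eqref{b1} and \eqref{b2} with $\eps=1/n$. To such a couple we associate the radius $R$ defined by
$$\int_{\bd\cap B_R(y)}|\Phi|\,dS=q .$$
Then $R\ge\theta q^{1/(N-1)}$, and $R\to0$ as $q\to0$. We keep the closed balls $\overline{B_R(y)}$ for which $R\le1/n$ and on which $\Phi$ has a strict constant sign. They form a fine cover of $\{\Phi\ne0\}$. By Vitali's covering theorem, finitely many disjoint ones $B_j$ cover $\{\Phi\ne0\}$ up to a set of surface measure at most $1/n$. Denote their data by $y_j,q_j,\chi_j$, put $e_j=\operatorname{sign}\Phi(y_j)$, and define
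$$\psi_n=n\sum_je_j\chi_j .$$

Let $w_j=W[A_j\chi_j]$ with arbitrary $A_j\ge1$. If $x\in\Omega\setminus B_j$ and $y\in\bd\cap B_j$, then $|x-y|\le2|x-y_j|$, so $K(x,y_j)\le CK(x,y)$. Therefore \eqref{b1} gives
\begin{equation}\label{sum}
\sum_{j:\,x\notin B_j}w_j(x)\le C\,\KK[|\Phi|](x)\le C_0\qquad\text{for all }x\in\Omega,
\end{equation}
with $C_0$ independent of $n$ and of the $A_j$.

\smallskip
\emph{Step 2: a pointwise inequality.} Let $a_n$ and $a$ be the leading coefficients of $F_n$ and $F$. Fix $\eps\in(0,1)$ and put
$$\lambda_j=(1+\eps e_j)\kappa_F(y_j),\qquad \bar\lambda=2M^{1/(p-1)},\qquad b=\sup_n\|h_n\|_\infty+\bar\lambda C_0,$$
so that $0<\lambda_j\le\bar\lambda$. We claim that there is $C_1$ such that, for all large $n$ and all $j$,
\begin{equation}\label{pt}
F_n(x,t)\ge e_j\lambda_jw^p-C_1\quad\text{if }x\in\Omega\cap B_j,\ w\ge0,\ t\ge e_j\lambda_jw-b .
\end{equation}
Choose $\gamma\in(0,1/M)$ with $3\gamma\bar\lambda^{p-1}\le\eps$. We have $F_n(x,t)\ge a_n(x)t^p-\gamma|t|^p-C$, and the right side increases with $t$. For large $n$, $|a_n(x)-a(y_j)|\le\gamma$ on $\Omega\cap B_j$. So for $\sigma\in\R$ and $t\ge\sigma-b$,
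$$F_n(x,t)\ge a_n(x)(\sigma-b)^p-\gamma|\sigma-b|^p-C\ge a(y_j)\sigma^p-3\gamma|\sigma|^p-C_1 .$$
Take $\sigma=e_j\lambda_jw$. Then $3\gamma|\sigma|^p\le\eps\lambda_jw^p$ and
$$a(y_j)\sigma^p=e_j(1+\eps e_j)^{p-1}\lambda_jw^p\ge(e_j+\eps)\lambda_jw^p .$$
This proves \eqref{pt}. Increasing $C_1$, we may also assume that $F_n(x,t)\ge-C_1$ for $x\in\Omega$ and $t\ge-b$.

\smallskip
\emph{Step 3: a barrier.} For $n\ge\bar\lambda$ take $A_j=nt_n/\lambda_j\ge1$, and set
$$U_n=\KK[h_n]+C_2\zeta+\sum_je_j\lambda_jw_j,\qquad C_2=C_1+\bar\lambda C_0^p+1 .$$
Then $U_n=u_n$ on $\bd$. Suppose that $n$ is large and that $u_n-U_n$ has a positive maximum at $x\in\Omega$. At this point $\Delta u_n\le\Delta U_n$, that is,
\begin{equation}\label{max}
F_n(x,u_n(x))\le\sum_je_j\lambda_jw_j(x)^p-C_2 .
\end{equation}
If $x\in B_j$ for some $j$, then $u_n(x)>U_n(x)\ge e_j\lambda_jw_j(x)-b$ by \eqref{sum}. Also by \eqref{sum}, the other terms of the sum in \eqref{max} contribute at most $\bar\lambda C_0^p$. So \eqref{max} contradicts \eqref{pt}. If $x$ lies in no $B_j$, then $u_n(x)>-b$, while the right side of \eqref{max} is less than $-C_1$. This is again impossible. Hence $u_n\le U_n$ in $\Omega$.

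\smallskip
\emph{Step 4: passage to the limit.} Fix $x\in\Omega$. Since $\sum_jq_j\le\|\Phi\|_{L^1}$, \eqref{b2} gives
$$\sum_je_j\lambda_jw_j(x)=\sum_j\kappa_F(y_j)K(x,y_j)\int_{\bd\cap B_j}(\Phi+\eps|\Phi|)\,dS+O(1/n).$$
This converges to $\KK[\kappa_F(\Phi+\eps|\Phi|)](x)$, which yields an upper bound for $u$. The lower bound follows by applying Steps 2 and 3 to $-u_n$, with the signs $-e_j$ and the nonlinearities $-F_n(x,-t)$. These belong to $\cP_M$ and have the same leading coefficients, because $p$ is odd. We obtain
$$\big|u-\KK[h+\kappa_F\Phi]\big|\le C(\eps)\,\zeta+\eps\|\kappa_F\Phi\|_\infty\quad\text{in }\Omega .$$
As $\eps$ is arbitrary, $u$ extends continuously to $\cl$ with boundary value $h+\kappa_F\Phi$. It solves the equation by Lemma \ref{comp}(i).
\end{proof}

\section{Construction of the profile}

\begin{definition}\label{sepdef}
Let $X\subset\bd$ be finite, let $h\in C^\infty(\bd)$, and let $\Phi\in C(\bd)$ vanish near $X$. The couple $(h,\Phi)$ {\bf separates} a pair $(F_1,F_2)$ on $X$ if there are no solutions
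$$u_i\in\cS(F_i,h+\kappa_{F_i}\Phi),\qquad i=1,2,$$
with $\partial_\nu u_1=\partial_\nu u_2$ at every point of $X$. It separates a set of pairs if it separates each of them.

Let $D\subset\bd$ be open and $\Sigma\subset\bd$. A pair is {\bf visible} from $(D,\Sigma)$ if it is separated on $X$ by $(0,\Phi)$ for some $\Phi\in C_c(D)$ and some finite $X\subset\Sigma\setminus\operatorname{supp}\Phi$.
\end{definition}

\begin{lemma}\label{stab}
Assume that $(h,\Phi)$ separates a compact set $\cC\subset\cP_M\times\cP_M$ on $X$.

\noindent(i) It separates a neighborhood of $\cC$ in $\cP_M\times\cP_M$ on $X$.

\noindent(ii) Let $h_n\in C^\infty(\bd)$ converge to $h$ in $C^3$. Let $\Phi_n\in C(\bd)$ be uniformly bounded, vanish on a fixed neighborhood of $X$ and converge a.e.\ to $\Phi$. Then $(h_n,\Phi_n)$ separates $\cC$ on $X$ for large $n$.

\noindent(iii) Let $\Phi'\in C(\bd)$ vanish near $X$, let $(\psi_n)$ be the sequence associated with $\Phi-\Phi'$ by Theorem \ref{layer}, and let $t\ge1$. Then $(h+t\psi_n,\Phi')$ separates $\cC$ on $X$ for large $n$.

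\noindent(iv) Let $\Phi=0$ and $x_0\in\bd\setminus X$. There is $r>0$ such that, if $g\in C^\infty(\bd\setminus\{x_0\})$ equals $h$ outside $B_r(x_0)$, no pair of $\cC$ has solutions with boundary value $g$ and equal normal derivatives on $X$.
\end{lemma}

\begin{proof}
If one of the assertions fails, there are pairs $(F_1^n,F_2^n)$, converging to some $(F_1,F_2)\in\cC$, and solutions $u^n_1,u^n_2$ of the corresponding perturbed problems with equal normal derivatives on $X$. In (iv) we take $r=1/n$. In each case the boundary values are bounded in $C^3$ near $X$. By Lemma \ref{comp}(i) we may assume that $u_i^n\to u_i$ locally uniformly in $\Omega$ and in $C^1$ near $X$. So $\partial_\nu u_1=\partial_\nu u_2$ on $X$.

We reach a contradiction by checking that $u_i\in\cS(F_i,h+\kappa_{F_i}\Phi)$. In (i) and (ii) this is Lemma \ref{comp}(ii). In (iii) it is Theorem \ref{layer}, applied with the data $h+\kappa_{F_i^n}\Phi'$ in place of $h_n$. In (iv) it follows from Lemma \ref{comp}(i) with $\Theta=\bd\setminus\{x_0\}$ and from Proposition \ref{direct}(iii).
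\end{proof}

We first show that the multiples of one smooth function separate any compact set of visible pairs.

\begin{proposition}\label{finite}
Let $\cC\subset\cP_M\times\cP_M$ be a compact set of pairs which are visible from $(D,\Sigma)$. There exist $\psi\in C_c^\infty(D)$, a finite set $X\subset\Sigma$, compact sets $\cC_1,\dots,\cC_J$ with union $\cC$, and numbers $1>\sigma_1>\dots>\sigma_J>0$, such that $(\sigma_j\psi,0)$ separates $\cC_j$ on $X$ for each $j$.
\end{proposition}

\begin{proof}
By Lemma \ref{stab}(i) and compactness, $\cC$ is a union of compact sets $\cC_1,\dots,\cC_J$, where $\cC_j$ is separated on a finite set $X_j\subset\Sigma$ by $(0,\Phi_j)$ with $\Phi_j\in C_c(D)$. Put $X=\bigcup_jX_j$. By Lemma \ref{stab}(ii), applied on $X_j$, we may cut off $\Phi_j$ in a sufficiently small neighborhood of $X$. So we assume that all the $\Phi_j$ are supported in a compact set $Z\subset D\setminus X$, and that $(0,\Phi_j)$ separates $\cC_j$ on $X$. Put $\Phi_{J+1}=0$.

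For $m=1,\dots,J+1$ we construct smooth functions $h_m$ supported in $Z$, together with the numbers $\sigma_j$, so that
\begin{equation}\label{ind}
(\sigma_jh_m,\Phi_m)\ \text{separates }\cC_j\text{ on }X\qquad\text{for }1\le j\le\min\{m,J\}.
\end{equation}
We start with $h_1=0$ and $\sigma_1=1/2$. Assume that \eqref{ind} holds for some $m\le J$. Let $(\psi_n)$ be associated with $\Phi_m-\Phi_{m+1}$ by Theorem \ref{layer}, and set
$$h_{m+1}=h_m+\sigma_m^{-1}\psi_n .$$
For $j\le m$ we have $\sigma_jh_{m+1}=\sigma_jh_m+t\psi_n$ with $t=\sigma_j/\sigma_m\ge1$. By Lemma \ref{stab}(iii) we can fix $n$ such that $(\sigma_jh_{m+1},\Phi_{m+1})$ separates $\cC_j$ for all $j\le m$. If $m<J$, Lemma \ref{stab}(ii) then gives $\sigma_{m+1}\in(0,\sigma_m)$ so small that $(\sigma_{m+1}h_{m+1},\Phi_{m+1})$ separates $\cC_{m+1}$. This completes the induction, and we take $\psi=h_{J+1}$.
\end{proof}

To treat all pairs at once, we place such functions in shrinking annuli around a boundary point.

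\begin{theorem}\label{profile}
Let $\Gamma\subset\bd$ be open, $x_0\in\Gamma$ and $\Sigma\subset\bd\setminus\{x_0\}$. Let $\cN$ be a countable union of sets, each compact in some $\cP_M\times\cP_M$. Assume that every pair of $\cN$ is visible from $(D,\Sigma)$ for every nonempty open set $D\subset\Gamma$. Then there is $g\in C^\infty(\bd\setminus\{x_0\})$, vanishing outside $\Gamma$, with the following properties.

\noindent(i) Each pair of $\cN$ fails to match on $\Sigma$ at some arbitrarily small amplitudes $\tau>0$.

\noindent(ii) If all the nonlinearities occurring in $\cN$ are nondecreasing in $t$, each pair of $\cN$ fails to match on $\Sigma$ for a dense set of amplitudes $\tau\in\R$.
\end{theorem}

\begin{proof}
Write $\cN$ as an increasing union of such compact sets $\cN_k$, and let $I_1,I_2,\dots$ be the open intervals with rational endpoints. Fix a small $r_0$ with $\bd\cap B_{r_0}(x_0)\subset\Gamma$, and put $g_0=0$. Suppose that $r_{k-1}$ and $g_{k-1}\in C^\infty(\bd)$ have been chosen. We apply Proposition \ref{finite} to $\cN_k$ and
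$$D_k=\{y\in\bd:\ r_{k-1}/2<|y-x_0|<r_{k-1}\},$$
and obtain $\psi$, $X$, $\cC_j$ and $\sigma_j$. By Lemma \ref{stab}(ii) there is $\lambda\in(0,1/k)$ such that $(\sigma_j(\lambda g_{k-1}+\psi),0)$ separates $\cC_j$ on $X$ for each $j$. Set
$$g_k=g_{k-1}+\lambda^{-1}\psi,\qquad\tau_j=\lambda\sigma_j\in(0,1/k).$$
We have a finite list of couples $(\cC_j,\tau_j)$ such that
\begin{equation}\label{list}
(\tau_jg_k,0)\ \text{separates }\cC_j\text{ on }X .
\end{equation}

In case (ii) we enlarge this list. For a pair of $\cN_k$, the solutions with boundary value $\tau g_k$ are unique and their linearizations are invertible. By the analytic implicit function theorem they are real analytic functions of $\tau\in\R$, with values in $C^{2,1/2}(\cl)$. The difference of their normal derivatives on $X$ is therefore analytic in $\tau$, and it is not identically zero by \eqref{list}. So every interval contains a $\tau$ such that $(\tau g_k,0)$ separates the pair. For each $l\le k$, Lemma \ref{stab}(i) and compactness allow us to add finitely many couples $(\cC_j,\tau_j)$ which satisfy \eqref{list}, with $\tau_j\in I_l$ and with the new sets $\cC_j$ covering $\cN_k$.

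Finally we choose $r_k<r_{k-1}/2$ smaller than all the radii which Lemma \ref{stab}(iv) associates with the couples in the list.

The function $g=\lim_kg_k$ is smooth on $\bd\setminus\{x_0\}$ and equals $g_k$ outside $B_{r_k}(x_0)$. By the choice of $r_k$, no pair of $\cC_j$ matches on $X$ at amplitude $\tau_j$. Since each pair of $\cN$ belongs to $\cN_k$ for all large $k$, both assertions follow.
\end{proof}

\section{The uniqueness theorems}

\subsection{Hidden branches}

If $0$ is not a Dirichlet eigenvalue of $-\Delta+V$ in $\Omega$, we denote by $\Lambda_V$ the Dirichlet-to-Neumann map of this operator.

\begin{definition}
Two nonempty open sets $D\subset\Sigma\subset\bd$ have {\bf property (L)} if, for real Lipschitz potentials $V_1,V_2$ for which $0$ is not a Dirichlet eigenvalue,
$$\Lambda_{V_1}k=\Lambda_{V_2}k\ \text{ on }\Sigma\ \text{ for all }k\in C_c^\infty(D)\quad\Longrightarrow\quad V_1=V_2 .$$
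\end{definition}

We use two known cases.

\smallskip
\noindent(L1) {\it If $N=2$, property (L) holds for all $D\subset\Sigma$.} This is the theorem of Imanuvilov, Uhlmann and Yamamoto \cite{IUY}, extended to potentials in $W^{1,s}$, $s>2$, in \cite{IY}.

\smallskip
\noindent(L2) {\it If $N\ge3$, if $z$ lies outside the closed convex hull of $\Omega$, and if $D$ contains the set $\{x\in\bd:(x-z)\cdot\nu(x)\le0\}$, then $(D,\bd)$ has property (L).} This is the theorem of Kenig, Sj\"ostrand and Uhlmann \cite[Theorem 1.1]{KSU}, with inputs and measurements exchanged by the symmetry of $\Lambda_V$. The case $D=\bd$ goes back to Sylvester and Uhlmann \cite{SU}.

\smallskip
In the next proof, Step 3 is a standard transversality argument, as in \cite{SaT}. Step 4 combines the covering argument of \cite[Section 3.1.3]{Ren} with the first linearization method of \cite{IS,JNS}.

\begin{proposition}\label{vis}
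Assume that $(D,\Sigma)$ has property (L), and let $\Sigma'$ be a dense subset of $\Sigma$. Then every pair $F_1,F_2\in\cP$ which is not equivalent is visible from $(D,\Sigma')$.
\end{proposition}

\begin{proof}
We assume that the pair is not visible, and prove \eqref{gauge}. Write $\kappa_i=\kappa_{F_i}$.

\smallskip
\emph{Step 1: $\kappa_1=\kappa_2$ on $D$.} Otherwise we may assume that $\kappa_1-\kappa_2\ge c>0$ in a neighborhood $D'\subset D$ of some $y\in\Sigma'$. Let $\Phi\in C_c(D'\setminus\{y\})$, $0\le\Phi\le1$, and let $u_i\in\cS(F_i,\kappa_i\Phi)$. These solutions are bounded independently of $\Phi$. By \eqref{int} and \eqref{K},
$$\partial_\nu(u_1-u_2)(y)\le C-c'\int_{\bd}\frac{\Phi(y')}{|y-y'|^N}\,dS(y').$$
The integral can be made arbitrarily large. Then $(0,\Phi)$ separates the pair on $\{y\}$, a contradiction.

\smallskip
\emph{Step 2: a common response to every input.} Let $E$ be the closure of $C_c(D)$ in $C(\bd)$. We claim that for each $h\in E$ there are $u_i\in\cS(F_i,h)$ such that
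\begin{equation}\label{common}
\partial_\nu(u_1-u_2)=0\quad\text{on }\Sigma .
\end{equation}
This makes sense because $u_1-u_2\in C^1(\cl)$ by \eqref{int}.

Let $h\in C_c(D)$ and let $X\subset\Sigma'$ be finite. Take continuous cut-off functions $0\le\eta_n\le1$ which vanish near $X$ and tend to $1$ off $X$. Since $(0,\eta_nh/\kappa_1)$ does not separate the pair, there are $u_i^n\in\cS(F_i,\eta_nh)$ with equal normal derivatives on $X$. By Lemma \ref{comp}(ii), a subsequence of $u_1^n-u_2^n$ converges in $C^1(\cl)$ to $u_1-u_2$, with $u_i\in\cS(F_i,h)$. This gives \eqref{common} on $X$. The same lemma allows us to let $X$ increase to a dense subset of $\Sigma$, and then to pass from $C_c(D)$ to $E$.

\smallskip
\emph{Step 3: a regular input.} Consider the smooth maps
$$T_i:C(\cl)\times E\to C(\cl),\qquad T_i(u,h)=u+\GG[F_i(\cdot,u)]-\KK[h].$$
With $V=\partial_tF_i(\cdot,u)$, the partial derivative $\partial_uT_i$ is $v\mapsto v+\GG[Vv]$, a Fredholm operator of index $0$. So the full derivative has closed range. Let $\mu$ be a measure on $\cl$ which annihilates this range. Then $\mu=-V\xi\,dx$, where $\xi\in L^1(\Omega)$ is the Green potential of $\mu$. Hence $\xi=-\GG[V\xi]$, and by bootstrap $\xi\in C^1(\cl)$ solves $-\Delta\xi+V\xi=0$ with zero boundary value. Moreover, for $k\in E$,
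$$0=\int\KK[k]\,d\mu=-\int_{\bd}k\,\partial_\nu\xi\,dS .$$
So $\xi$ has zero Cauchy data on $D$, and $\xi=0$ by unique continuation. Thus $T_i$ is a submersion.

The projection of the manifold $T_i^{-1}(0)$ to $E$ is Fredholm of index $0$. By the Sard--Smale theorem \cite{Sm}, the two projections have a common regular value $h_0$. This means that $\partial_uT_i$ is invertible at each point of $\cS(F_i,h_0)$. This set is compact by Lemma \ref{comp}(ii), hence finite. By the implicit function theorem and Lemma \ref{comp}(ii), for $h$ in a ball around $h_0$ the set $\cS(F_i,h)$ consists of finitely many smooth branches, along which $\partial_uT_i$ is invertible.

\smallskip
\emph{Step 4: linearization.} For each choice of one branch for $F_1$ and one for $F_2$, the set of $h$ for which \eqref{common} holds is relatively closed in this ball. By Step 2 these finitely many sets cover the ball, so one of them contains an open ball $\cU$. Let $u_1(h)$ and $u_2(h)$ be the corresponding branches.

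Let $h\in\cU\cap C_c^\infty(D)$. The potentials $V_i=\partial_tF_i(\cdot,u_i(h))$ are Lipschitz, and $0$ is not a Dirichlet eigenvalue of $-\Delta+V_i$. For $k\in C^\infty_c(D)$, the derivative $v_i=Du_i(h)k$ solves $-\Delta v_i+V_iv_i=0$ with boundary value $k$. By \eqref{int}, the map $h\mapsto u_1(h)-u_2(h)$ is smooth with values in $C^1(\cl)$. Differentiating \eqref{common} therefore gives $\Lambda_{V_1}k=\Lambda_{V_2}k$ on $\Sigma$. By (L), $V_1=V_2$, and then $v_1=v_2$.

Since $C_c^\infty(D)$ is dense in $E$, we get $Du_1=Du_2$ on $\cU$. So $\varphi=u_1(h)-u_2(h)$ does not depend on $h\in\cU$, and
\begin{equation}\label{id}
\Delta\varphi(x)=F_1(x,t)-F_2(x,t-\varphi(x))\qquad\text{for }t=u_1(h)(x),\ h\in\cU .
\end{equation}
Fix $h$ and $k\ne0$ as above. By unique continuation, $v_1\ne0$ on a dense subset of $\Omega$. At a point $x$ of this subset, $u_1(h+sk)(x)$ covers an interval as $s$ varies near $0$. The right side of \eqref{id} is a polynomial in $t$, so \eqref{id} holds at $x$ for all $t\in\R$. By continuity it holds for all $x\in\Omega$, which is \eqref{gauge}.
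\end{proof}

\begin{theorem}\label{main}
Let $\Gamma\subset\Sigma\subset\bd$ be open and $x_0\in\Gamma$. Assume that $(D,\Sigma)$ has property (L) for every nonempty open set $D\subset\Gamma$. Then there is $g\in C^\infty(\bd\setminus\{x_0\})$, vanishing outside $\Gamma$, such that any $F_1,F_2\in\cP$ which match on $\Sigma$ at all amplitudes of some interval $(0,\tau_0)$ are equivalent.
\end{theorem}

\begin{proof}
In \eqref{gauge} the leading coefficients coincide, and $pa\varphi$ is the difference of the coefficients of $t^{p-1}$ in $F_2$ and $F_1$. So $\varphi$ depends continuously on the pair, and the equivalent pairs form a closed subset of $\cP_M\times\cP_M$. The set $\cN$ of nonequivalent pairs is therefore a countable union of compact sets. By Proposition \ref{vis}, its elements are visible from $(D,\Sigma\setminus\{x_0\})$ for every nonempty open $D\subset\Gamma$. We conclude by Theorem \ref{profile}(i).
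\end{proof}

\begin{corollary}\label{cor}
The conclusion of Theorem \ref{main} holds in each of the following cases.

\noindent(a) $N=2$, and $\Gamma=\Sigma$ is any nonempty open subset of $\bd$.

\noindent(b) $N\ge3$, $\Omega$ is convex, $\Sigma=\bd$, and $\Gamma$ is any nonempty open set on which all the principal curvatures are positive.

\noindent Consequently, if $N=2$ or $\Omega$ is convex, there is a profile $g$, smooth except at one point, such that one Neumann trace for each input $\tau g$, $0<\tau<1$, determines every positive Lipschitz coefficient $a$ in \eqref{AC}, whatever the branches on which the traces are taken.
\end{corollary}

\begin{proof}
Case (a) follows from (L1). In case (b), let $D\subset\Gamma$ be open, $y\in D$ and $z=y+\eps\nu(y)$ with $\eps>0$. If $x\in\bd$ and $(x-z)\cdot\nu(x)\le0$, then $-\eps\le(y-x)\cdot\nu(x)\le0$. Any limit $x$ of such points as $\eps\to0$ satisfies $(y-x)\cdot\nu(x)=0$. The segment $[x,y]$ then lies in $\bd$, and the curvature condition at $y$ forces $x=y$. So (L2) applies for small $\eps$.

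Sets $\Gamma$ as in (b) always exist, for instance around a point of $\bd$ at maximal distance from a given point of $\Omega$. Finally, equivalent nonlinearities have the same leading coefficient.
\end{proof}

\Remark For $N\ge3$, uniqueness in the linear problem with data on an arbitrary open part of the boundary has recently been announced by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann; see the account in \cite[Section 3.1.2]{Ren}. We have not used it. Granted that result for Lipschitz potentials, Theorem \ref{main} applies to every $\Omega$, with $\Gamma=\Sigma$ arbitrarily small.

\medskip
If a prescribed accuracy is enough, the profile can be smooth and no assumption on $\Omega$ is needed.

\begin{theorem}\label{smooth}
For every $M$ and $\eps>0$ there exist $g\in C^\infty(\bd)$ and $\tau_1,\dots,\tau_J\in(0,1)$ with the following property. Let $F_1,F_2\in\cP_M$, and assume that for each $j$ there are $u_i\in\cS(F_i,\tau_jg)$ with $\partial_\nu u_1=\partial_\nu u_2$ on $\bd$. Then the leading coefficients satisfy $\|a_1-a_2\|_\infty<\eps$.
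\end{theorem}

\begin{proof}
By (L1) and (L2), $(\bd,\bd)$ has property (L). The pairs with $\|a_1-a_2\|_\infty\ge\eps$ form a compact set, and they are visible from $(\bd,\bd)$ by Proposition \ref{vis}. Apply Proposition \ref{finite}.
\end{proof}

\subsection{The flux at one point}

For $F=a(x)t^p$, let $u_{a,\tau g}$ be the solution with boundary value $\tau g$. It exists and is unique by Proposition \ref{direct}. We use the following case of a theorem of Salo and Tzou \cite[Theorem 1.1]{ST}.

\smallskip
\noindent{\it Let $D\subset\bd$ be open and nonempty, $x_1\in\bd$, and $a_1,a_2\in C^\alpha(\cl)$ with $0<\alpha<1$. Suppose that the small solutions of $\Delta u=a_iu^p$ have the same normal derivative at $x_1$ for all small $C^{2,\alpha}$ boundary data supported in $D$. Then $a_1=a_2$.}

\begin{theorem}\label{point}
Let $\Gamma\subset\bd$ be open, $x_0\in\Gamma$ and $x_1\in\bd\setminus\overline\Gamma$. There is $g\in C^\infty(\bd\setminus\{x_0\})$, vanishing outside $\Gamma$, with the following property. If $a_1,a_2$ are positive Lipschitz functions on $\cl$ and
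$$\partial_\nu u_{a_1,\tau g}(x_1)=\partial_\nu u_{a_2,\tau g}(x_1)$$
for all $\tau$ in some nonempty open interval of $\R$, then $a_1=a_2$.
\end{theorem}

\begin{proof}
The pairs $(a_1t^p,a_2t^p)$ with $a_1\ne a_2$ form a countable union of compact sets. By Theorem \ref{profile}(ii), it suffices to show that each of them is visible from $(D,\{x_1\})$ for every nonempty open $D\subset\Gamma$.

Suppose that one is not, and put $\kappa_i=a_i^{-1/(p-1)}$. For $\Phi\in C_c(D)$ and $s>0$, the solutions with boundary values $s\kappa_i\Phi$ have the same normal derivative at $x_1$. They are $O(s)$ by the maximum principle, so \eqref{int} gives
$$s\,\partial_\nu\KK[(\kappa_1-\kappa_2)\Phi](x_1)=O(s^p)\qquad\text{as }s\to0 .$$
Take $\Phi=(\kappa_1-\kappa_2)\eta$ with $0\le\eta\in C_c(D)$. By \eqref{K} we get $\kappa_1=\kappa_2$ on $D$. The two equations then give the same flux at $x_1$ for every boundary value in $C_c(D)$. By the theorem of Salo and Tzou, $a_1=a_2$, a contradiction.
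\end{proof}

\Remark One amplitude is never enough, even if the whole Neumann trace is measured. Let $u\not\equiv0$ solve $\Delta u=au^p$, and let $\phi\not\equiv0$ be a smooth function, small in $C^2$, with support in a fixed closed ball of $\Omega$ on which $u\ne0$. Put $\tilde a=(au^p+\Delta\phi)/(u+\phi)^p$ in this ball and $\tilde a=a$ elsewhere. Then $\tilde a$ is positive and Lipschitz, and $u+\phi$ solves the equation with coefficient $\tilde a$ and has the same Cauchy data as $u$. By uniqueness in the Dirichlet problem, $\tilde a\ne a$.

\end{document}
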